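\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}

\title[Bias of Root Numbers with Arbitrary Nebentypus]{Bias of Root Numbers for Modular Newforms of Arbitrary Level and Nebentypus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F11, 11F70, 11F72}
\keywords{bias of root numbers, nebentypus, Godement--Jacquet integrals, trace formula}

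\begin{document}

\begin{abstract}
We prove an exact class number formula for the sum of the root numbers of the newforms of any level $N$, any weight $k\geqslant 2$ and any nebentypus. For the trivial character it reduces to the formulas of Pi--Qi and K.~Martin. We then determine in which weights the bias towards $+1$ persists on $\Gamma_1(N)$. In weight $2$ the root numbers add up to $c(N)N+O(N^{2/3+\ve})$, with an explicit $c(N)>0.37$, and the error has the optimal exponent $1/2$ on average. In every higher weight the sum is negative for infinitely many $N$. Along prime levels it is eventually positive if and only if $k\leqslant 7$. The proofs use a test function obtained from the Godement--Jacquet functional equation, together with a reciprocity formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geqslant 2$, and let $\chi$ be a Dirichlet character modulo $N$ with $\chi(-1)=(-1)^k$. We write $H_k^\star(N,\chi)$ for the set of newforms
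\[
f(z)=\sum_{n=1}^\infty\lambda_f(n)n^{(k-1)/2}e(nz),\qquad \lambda_f(1)=1,\quad e(z)=e^{2\pi iz},
\]
of weight $k$, level $N$ and nebentypus $\chi$. The root number $\epsilon_f$ is the point of the unit circle determined by
\[
\Lambda(s,f)=\Big(\frac{\sqrt N}{2\pi}\Big)^s\Gamma\Big(s+\frac{k-1}2\Big)L(s,f)=\epsilon_f\Lambda(1-s,\bar f).
\]
We measure the bias of the root numbers by
\[
B_k(N,\chi)=\sum_{f\in H_k^\star(N,\chi)}\epsilon_f,\qquad B_k(N)=\sum_{\chi}B_k(N,\chi).
\]
The second sum covers all newforms on $\Gamma_1(N)$. It is real, because $\epsilon_{\bar f}=\bar\epsilon_f$.

For the trivial character $\chi_0$ the root numbers are $\pm1$, and $B_k(N,\chi_0)$ is the excess of the sign $+1$ over the sign $-1$. Iwaniec, Luo and Sarnak \cite{ILS} showed that the two signs are asymptotically equally frequent in squarefree level. K.~Martin \cite{M1} discovered that $+1$ is nevertheless favoured: for squarefree $N>3$,
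\[
B_k(N,\chi_0)=\tfrac12H(4N)-\delta(k,2),
\]
where $H$ is the Hurwitz class number and $\delta$ is the Kronecker symbol (see also \cite[\S A.4]{He}). The main theorem of Pi and Qi \cite{PQ} gives, for squarefree $M>3$ and $k>2$,
\begin{equation}\label{eq:PQ}
B_k(M^3,\chi_0)=\tfrac12\varphi(M)H(4M),
\end{equation}
with separate formulas for $M=2,3$. Luo, Pi and Wu \cite{LPW} extended it to weight $2$ and to Hilbert newforms of cubic level. K.~Martin \cite{M2} then computed $B_k(N,\chi_0)$ for every $N$, and found that it can be negative only if $N$ is the square of a squarefree number. Refinements by local components are given in \cite{Kn,KM}.

Much less is known for $\chi\neq\chi_0$, where the Fricke involution sends $f$ to a multiple of $\bar f$ and its trace no longer computes the bias. For primitive $\chi$ one may express $\epsilon_f$ through $\lambda_f(N)$ and a Gauss sum \cite{AL}. Knightly \cite{Kn} counts newforms of weight $k>2$ with prescribed supercuspidal components of conductor $p^2$ or $p^3$, allowing a nebentypus, and he observed a bias towards $-1$ in level $27$. We know of no earlier formula for general $(N,\chi)$, and of no earlier result on the sign of $B_k(N)$.

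\subsection*{Main results}

For $p^n\,\|\,N$ with $n\geqslant1$, put $N_p=N/p^n$ and let $\overline{N_p}$ be its inverse modulo $p^n$. Let $\chi_p$ be the $p$-component of $\chi$, and let $\delta_p$ be $1$ if $\chi_p$ is trivial and $0$ otherwise. Set
\[
G_p(y)=\frac1{p^n}\sum_{u\in(\Z/p^n\Z)^\times}\chi_p(u)\,e\Big(\frac{uy\overline{N_p}}{p^n}\Big).
\]
Let $t$ and $r\geqslant0$ be integers with $t^2-4N=Dr^2$ for some $D\equiv0,1\pmod4$. If $p\mid(r,N)$, then $p\mid t$ and $p^2\mid N$. Define $w_\chi(t,r)=\prod_{p\mid N}w_p(t,r)$ by
\begin{equation}\label{eq:w}
w_p(t,r)=\begin{cases}
G_p(t)+\delta(n,1)\delta_p/p,&\text{if }p\nmid r,\\
\nu_p(r)\sum_xG_p(px)+\delta(n,2)\delta_p/p,&\text{if }p\mid r.
\end{cases}
\end{equation}
Here $x$ runs over the roots of $x^2-(t/p)x+N/p^2$ in $(\Z/p^{n-1}\Z)^\times$, of which there are at most two, and $\nu_p(r)$ is $p+1$ if $p^2\mid r$ and $1$ otherwise.

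Let $h'(D)$ be the class number of the order of discriminant $D<0$, divided by half the number of its units. Let $\tau(\chi)$ be the Gauss sum, and let $U_{k-2}(\cos\theta)=\sin((k-1)\theta)/\sin\theta$.

\begin{thm}\label{thm:main}
For all $N\geqslant1$, $k\geqslant2$ and $\chi$ modulo $N$ with $\chi(-1)=(-1)^k$,
\begin{align*}
i^kB_k(N,\chi)={}&-\frac12\sum_{t^2<4N}U_{k-2}\Big(\frac t{2\sqrt N}\Big)\sum_{r}h'\Big(\frac{t^2-4N}{r^2}\Big)w_\chi(t,r)\\
&-\frac1{2\sqrt N}\sum_{\substack{ad=N\\a,d>0}}\Big(\frac{\min(a,d)}{\sqrt N}\Big)^{k-1}\sum_{\chi_1\chi_2=\chi}\tau(\chi_1)\tau(\chi_2)\\
&+\frac{k-1}{12}\kappa(N,\chi)+\delta(k,2)\delta(\chi,\chi_0)\mu(N)^2 .
\end{align*}
Here $r$ runs over the positive integers for which $(t^2-4N)/r^2$ is a discriminant, and $\chi_1,\chi_2$ are primitive modulo $a,d$ respectively. The number $\kappa(N,\chi)$ is $w_\chi(2\sqrt N,0)$ if $N$ is a square and $0$ otherwise.
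\end{thm}

For instance, $B_2(16)=2\cos(\pi/8)$ and $B_5(27,\chi_{-3})=-1$. The second value agrees with Knightly's observation.

\begin{cor}\label{cor}
Let $q$ be the conductor of $\chi$.

{\rm(i)} If $q^2\mid N$, and $N$ is not $1$, $2$ or $3$ times a square, then
\[
B_k(N,\chi)=\frac12\sum_rh'(-4N/r^2)w_\chi(0,r)-\delta(k,2)\delta(\chi,\chi_0)\mu(N)^2.
\]
This is zero if $k$ is odd, or if $p^3\mid N$ for some prime $p\mid q$.

{\rm(ii)} Uniformly in $k$, $N$ and $\chi$,
\[
i^kB_k(N,\chi)=\frac{k-1}{12}\kappa(N,\chi)+O_\ve\big((q^{1/2}+N^{1/2}q^{-3/2})N^\ve\big).
\]
If $N$ is the square of a squarefree multiple of $q$, then $|\kappa(N,\chi)|=\prod_{p\mid q}(p+1)/\sqrt p$. In all other cases $\kappa(N,\chi)=0$.
\end{cor}

Take $N=M^3$ and $\chi=\chi_0$ in (i). Then $w_\chi(0,r)$ is $\varphi(M)/M$ for $(r,M)=1$ and zero otherwise, and for these $r$ we have $h'(-4M^3/r^2)=Mh'(-4M/r^2)$. This recovers \eqref{eq:PQ}. Part (ii) identifies, for every character, the analogue of Martin's exceptional levels.

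We now turn to $\Gamma_1(N)$. With $S(a,b;p)$ the Kloosterman sum, put
\[
c(N)=\prod_{p\|N}\Big(1-\frac1{p(p-1)}\Big)\prod_{\substack{p^n\|N\\n\geqslant2}}\Big(1-\frac1{p^2}-\frac1{p^3}+\delta(n,2)\frac{S(1,\overline{N_p};p)}{p^3(p^2-1)}\Big).
\]
Every factor lies between $1-1/(p(p-1))$ and $1$. Hence $c(N)$ lies between Artin's constant $0.3739\ldots$ and $1$.

\begin{thm}\label{thm:asymp}
Fix $k\geqslant2$, and write $B_k(N)=\delta(k,2)c(N)N+E_k(N)$. Then $E_k(N)\ll N^{2/3+\ve}$, and for large $X$,
\[
\frac{X^{3/2}}{\log X}\ll\sum_{N\leqslant X}|E_k(N)|\ll X^{3/2+\ve}.
\]
\end{thm}

The family has about $N^2$ members. So in weight $2$ the bias is of the order of the square root of its size, much as in \eqref{eq:PQ}. In higher weights the main term competes with Hecke eigenvalues of forms of small level. Put $t_l(p)=\sum_{f\in H_l^\star(1,\chi_0)}\lambda_f(p)$, which is zero for odd $l$.

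\begin{thm}\label{thm:sign}
Fix $k\geqslant2$, and let $j$ be the distance from $k$ to the set $\{12,16,18,20,\dots\}$ of weights of cusp forms of level one. For primes $p$,
\begin{equation}\label{eq:prime}
\begin{split}
B_k(p)={}&\frac{(2\pi)^{k-2}}{(k-2)!}p^{2-k/2}+i^{j-k}\frac{(2\pi)^j}{j!}p^{(1-j)/2}\sum_{\substack{l\geqslant2\\|l-k|=j}}t_l(p)\\
&+O\big(p^{1-k/2}+p^{-(j+1)/2}\big).
\end{split}
\end{equation}
The sign of the bias behaves as follows.
\begin{itemize}
\item[(i)] If $k=2$, then $B_k(N)>0$ for all large $N$.
\item[(ii)] If $3\leqslant k\leqslant7$, then $B_k(p)>0$ for all large primes $p$, but $B_k(N)<0$ for infinitely many squarefree $N$.
\item[(iii)] If $k\geqslant8$, then $B_k(p)$ takes each sign for infinitely many primes $p$.
\end{itemize}
\end{thm}

The cancellation can be almost complete. In weight $8$ there are about $7p^2/24$ root numbers, and their sum is $\frac23\pi^4\lambda_\Delta(p)p^{-3/2}+O(p^{-2})$, where $\Delta$ is the discriminant form.

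Our test function is built from the kernel $\psi(\tr g)$, which is well known to act by the gamma factor \cite{GJ,BK}. The Schwartz functions in \S\ref{sec:local} are variants of the one used by Humphries \cite{Hu}. We compute their traces on oldforms and combine them so that these traces cancel. For Theorems \ref{thm:asymp} and \ref{thm:sign} we move $\psi(\tr g)$ to the infinite place by additive reciprocity, and apply the trace formula a second time. Iwaniec and Li \cite{IL} used additive reciprocity in the Petersson formula for $\Gamma_1(N)$ to detect a bias of Hecke eigenvalues.

Two natural strengthenings are not proved here.

\begin{conj}
We have $B_2(N)>0$ whenever $\Gamma_1(N)$ carries a newform of weight $2$. For fixed $k$ we have $E_k(N)\ll N^{1/2+\ve}$.
\end{conj}

By Theorem \ref{thm:asymp}, the first assertion can fail only below an effective bound, and the second holds on average. Remark \ref{rem} proves the first for every prime level.

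\section{Preliminaries}

\subsection{Notation}

For a prime $p$, let $v$ be the valuation of $\Q_p$, and let $\psi(x)=\psi_p(x)=e(\{x\}_p)$, where $\{x\}_p$ is the $p$-adic fractional part. Thus $\prod_p\psi_p(x)=e(x)$ for $x\in\Q$. We give $K=\GL_2(\Z_p)$ volume $1$. Let $K(p)$ be its principal congruence subgroup, and let $K_1(p^m)$ be the subgroup with bottom row congruent to $(0,1)$ modulo $p^m$. Put
\[
\cM_n=\{g\in M_2(\Z_p):v(\det g)=n\},\qquad\cP_n=\cM_n\smallsetminus pM_2(\Z_p)=K\mat100{p^n}K.
\]
Integrals over compact groups are taken for the probability measure. The value of $\ve>0$ may change from line to line.

\subsection{Local newforms and the Godement--Jacquet functional equation}\label{sec:GJ}

Let $\pi$ be an irreducible admissible representation of $\GL_2(\Q_p)$, with central character $\omega$, conductor exponent $n_\pi$ and root number $\epsilon(\pi)=\epsilon(1/2,\pi,\psi)$. Write $Y=p^{-s}$ and
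\[
L(s,\pi)^{-1}=P(Y)=\sum_{i\geqslant0}b_iY^i .
\]
Then $b_0=1$ and $\deg P\leqslant2$. Equality holds only for unramified $\pi$, and then $b_2=\omega(p)$ and $\epsilon(\pi)=1$.

For a Schwartz function $F$ on $M_2(\Q_p)$, let $\widehat F(x)=\int F(y)\psi(\tr xy)\,dy$. By \cite[Theorem 3.3]{GJ} (see also \cite[\S13]{JL}),
\begin{equation}\label{eq:GJ}
\int\widehat F(g^{-1})\pi(g)|\det g|^{s-3/2}dg=\gamma(s,\pi)\int F(g)\pi(g)|\det g|^{s+1/2}dg.
\end{equation}
Both sides are operators of finite rank, rational in $Y$. The left integral converges for large $|Y|$ and the right one for small $|Y|$. As $Y\to\infty$,
\begin{equation}\label{eq:gamma}
\gamma(s,\pi)=\epsilon(\pi)(p^{1/2}Y)^{n_\pi}\frac{L(1-s,\tilde\pi)}{L(s,\pi)}=\epsilon(\pi)(p^{1/2}Y)^{n_\pi}P(Y)\big(1+O(Y^{-1})\big).
\end{equation}

For $m\geqslant1$ the operator $V=p^{-1/2}\sum_{b\bmod p}\pi\mat pb01$ acts on $\pi^{K_1(p^m)}$. The elements of $\cM_i$ with bottom row congruent to $(0,1)$ modulo $p^m$ form the set $\bigsqcup_{b\bmod p^i}\mat{p^i}b01K_1(p^m)$. Its indicator therefore acts on $\pi^{K_1(p^m)}$ by
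\begin{equation}\label{eq:V}
\mathrm{vol}(K_1(p^m))\,p^{i/2}V^i,\qquad \mathrm{vol}(K_1(p^m))=p^{-2m}(1-p^{-2})^{-1}.
\end{equation}
For infinite-dimensional $\pi$, newform theory \cite{Ca} gives
\begin{equation}\label{eq:newform}
\dim\pi^{K_1(p^m)}=\max(0,m-n_\pi+1),\qquad\det(1-VY)=P(Y)\quad\text{if }m\geqslant n_\pi .
\end{equation}
The second identity is the familiar description of the Hecke operator at $p$ on an old class.

Let $\pi_f=\bigotimes_p\pi_{f,p}$ be the finite part of the unitary automorphic representation with the same $L$-function as $f\in H_k^\star(N,\chi)$. Its central character restricts to $\bar\chi$ on $\widehat\Z^\times$, and each $\pi_{f,p}$ is tempered, by Deligne's theorem. Our additive character at infinity is $e(-x)$, so
\begin{equation}\label{eq:global}
i^k\epsilon_f=\prod_p\epsilon(\pi_{f,p}).
\end{equation}

\subsection{A weighted Eichler--Selberg formula}

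Let $\Phi$ be a locally constant function supported on $\prod_p\cM_{v_p(N)}$ and invariant under conjugation by $\GL_2(\widehat\Z)$. Put
\[
T_k(\Phi)=\sum_f\tr\pi_f(\Phi),
\]
where $f$ runs over the newforms of weight $k$ of all levels and characters. Only finitely many terms are nonzero. The integer matrices $\mat abcd$ of determinant $N$ and trace $t$ with $\gcd(b,c,a-d)=r$ are all conjugate under $\GL_2(\widehat\Z)$. We write $\Phi(t,r)$ for the value of $\Phi$ on them.

\begin{prop}\label{prop:TF}
For $k\geqslant2$ we have $T_k(\Phi)=A_k(\Phi)-C_k(\Phi)+\delta(k,2)R(\Phi)$, where
\begin{align*}
A_k(\Phi)&=-\frac12\sum_{t^2<4N}U_{k-2}\Big(\frac t{2\sqrt N}\Big)\sum_rh'\Big(\frac{t^2-4N}{r^2}\Big)\Phi(t,r)\\
&\qquad+\frac1{24}\sum_{t^2=4N}U_{k-2}\Big(\frac t{2\sqrt N}\Big)\Phi(t,0),\\
C_k(\Phi)&=\frac{\sqrt N}4\sum_{\substack{a,d\in\Z\\ad=N}}\mathrm{sgn}(a)^k\Big(\frac{\min(|a|,|d|)}{\sqrt N}\Big)^{k-1}\int_{\widehat\Z}\Phi\mat ab0d\,db,\\
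R(\Phi)&=\sum_\eta\int\Phi(g)\,\eta(\det g/N)\,dg,
\end{align*}
and $\eta$ runs over the characters of $\widehat\Z^\times$.
\end{prop}

This is Arthur's formula \cite[Theorem 6.1]{Ar}, which holds for every element of the Hecke algebra, written out for $\GL_2$ and the coefficient system $\mathrm{Sym}^{k-2}$. The term $A_k$ comes from the elliptic and central classes. An elliptic orbital integral is a sum over classes of lattices in an imaginary quadratic field, and $h'$ counts those with a given multiplier ring. The term $C_k$ comes from the diagonal torus, and $R$ from the one-dimensional representations. When $\Phi$ is the indicator of $\prod_p\cM_{v_p(N)}$, one obtains the Eichler--Selberg formula for the $N$-th Hecke operator in level one.

\subsection{Two lemmas on Hecke eigenvalues}

The first is a standard large sieve inequality, which we prove as in \cite{Du}.

\begin{lemma}\label{lem:sieve}
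For $l\geqslant2$, $W\geqslant1$ and complex numbers $\alpha_f$,
\[
\sum_{n\leqslant W}\Big|\sum_{f\in H_l^\star(q,\chi)}\alpha_f\lambda_f(n)\Big|^2\ll_\ve l(lq)^\ve(q+W)\sum_f|\alpha_f|^2.
\]
\end{lemma}

\begin{proof}
Let $F=\sum\alpha_ff$, and integrate $y^{l-2}|F(x+iy)|^2$ over $0\leqslant x<1$, $y>1/W$. By Parseval's identity, the integral is at least $e^{-4\pi}\Gamma(l-1)(4\pi)^{1-l}$ times the left side. An orbit of $\Gamma_0(q)$ has $O(1+W/q)$ points in this region \cite[Lemma 2.10]{Iw}, so the integral is $\ll(1+W/q)\|F\|^2$. The newforms are orthogonal, and $\|f\|^2\ll\Gamma(l)(4\pi)^{-l}q(lq)^\ve$ by Rankin--Selberg theory \cite[\S5.12]{IK}.
\end{proof}

\begin{lemma}\label{lem:osc}
Suppose that $y(p)=m+\sum_f\alpha_f\lambda_f(p)+o(1)$ is real for large primes $p$, where the sum is over finitely many distinct newforms. Then $|y(p)|$ has lower mean at least $\max_f|\alpha_f|/2$ over the primes. If $\max_f|\alpha_f|>2|m|$, then $y(p)$ takes each sign infinitely often.
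\end{lemma}

\begin{proof}
By the prime number theorem for $L(s,f)$ and $L(s,f\times\bar g)$ (see \cite[Chapter 5]{IK}), $y(p)$ has mean $m$ and $y(p)\overline{\lambda_f(p)}$ has mean $\alpha_f$. The first claim follows from $|\lambda_f(p)|\leqslant2$. If $y(p)$ were eventually nonnegative, or eventually nonpositive, then $|y(p)|$ would have mean $|m|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $g=pg'\in\cM_n\smallsetminus\cP_n$, so that $n\geqslant2$. Let $\cL(g)$ be the set of lines $\ell\in\mathbb P^1(\Z/p^{n-1}\Z)$ on which $g'$ acts as multiplication by a unit $x_\ell$. Define $\phi_0=1_K$, and for $n\geqslant1$ define $\phi_n$, with support in $\cM_n$, by
\[
\phi_n(g)=\begin{cases}
\Big(1-\dfrac1p\Big)\psi\Big(\dfrac{\tr g}{\det g}\Big)+\dfrac{\delta(n,1)}p,&\text{if }g\in\cP_n,\\[3mm]
\Big(1-\dfrac1p\Big)\displaystyle\sum_{\ell\in\cL(g)}\psi\Big(\frac{px_\ell}{\det g}\Big)+\frac{\delta(n,2)}p,&\text{if }g\in\cM_n\smallsetminus\cP_n.
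\end{cases}
\]
These functions are invariant under conjugation by $K$. The following local result is proved in \S\ref{sec:local}.

\begin{thm}\label{thm:local}
Let $p$ be any prime and $n\geqslant0$.

{\rm(i)} If $\pi$ is irreducible and infinite-dimensional, then $\tr\pi(\phi_n)=\delta(n_\pi,n)\epsilon(\pi)$.

{\rm(ii)} If $\pi=\eta\circ\det$, then $\tr\pi(\phi_n)$ is $\eta(p)^n$ when $\eta$ is unramified and $n\leqslant1$, and is zero otherwise.

{\rm(iii)} For $a,d\in\Z_p$ with $v(ad)=n$,
\[
\int_{\Z_p}\phi_n\mat ab0d\,db=\Psi_p(a)\Psi_p(d),\qquad\Psi_p(y)=\Big(1-\frac1p\Big)\psi\Big(\frac1y\Big)+\frac{1_{v(y)\leqslant1}}p .
\]
\end{thm}

Put
\[
\Phi_N=\prod_p\phi_{v_p(N)},\qquad\Phi_{N,\chi}(g)=\int_{\widehat\Z^\times}\chi(u)\Phi_N(u^{-1}g)\,du.
\]
The integral over $u$ selects the nebentypus $\chi$. Hence Theorem \ref{thm:local}(i) and \eqref{eq:global} give
\begin{equation}\label{eq:TB}
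T_k(\Phi_N)=i^kB_k(N),\qquad T_k(\Phi_{N,\chi})=i^kB_k(N,\chi).
\end{equation}
We evaluate the three terms of Proposition \ref{prop:TF} for $\Phi_{N,\chi}$.

We claim that the $x_\ell$ are the unit roots modulo $p^{n-1}$ of the characteristic polynomial of $g'$, each occurring $p+1$ times if $g'$ is scalar modulo $p$ and once otherwise. For $n=2$ this is linear algebra over $\F_p$. For $n\geqslant3$ we have $p\mid\det g'$. Then either $g'$ is nilpotent modulo $p$, and there is neither a line nor a root, or Hensel's lemma makes $g'$ conjugate under $K$ to a diagonal matrix with exactly one unit entry, and there is one of each.

Let $\gamma$ be an integer matrix of determinant $N$ with invariants $t,r$, and let $p\mid N$. Then $p\mid\gamma$ exactly when $p\mid r$, and $\gamma/p$ is scalar modulo $p$ exactly when $p^2\mid r$. Replacing $g$ by $u^{-1}g$ multiplies every argument of $\psi$ in $\phi_n(g)$ by $u$, and
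\[
\Big(1-\frac1p\Big)\int_{\Z_p^\times}\chi_p(u)\psi(uy/N)\,du=G_p(y).
\]
It follows that $\Phi_{N,\chi}(t,r)=w_\chi(t,r)$.

Next, for a positive integer $a$ and $u\in\widehat\Z^\times$,
\[
\prod_p\Psi_p(a/u)=\frac1a\sum_{\chi_1\text{ primitive mod }a}\tau(\chi_1)\bar\chi_1(u).
\]
For a prime power $a$ this is orthogonality of characters, since an imprimitive character modulo $p^i$ has Gauss sum $-1$ if $i=1$ and $0$ if $i\geqslant2$. The general case follows from the Chinese remainder theorem. So Theorem \ref{thm:local}(iii) yields, for $a,d>0$ with $ad=N$,
\begin{equation}\label{eq:const}
\int_{\widehat\Z}\Phi_{N,\chi}\mat ab0d\,db=\frac1N\sum_{\chi_1\chi_2=\chi}\tau(\chi_1)\tau(\chi_2).
\end{equation}
As $\Phi_{N,\chi}(-g)=(-1)^k\Phi_{N,\chi}(g)$, the pairs $\pm(a,d)$ contribute equally, and so do $t=\pm2\sqrt N$.

Finally, Theorem \ref{thm:local}(ii) gives $R(\Phi_N)=\mu(N)^2$ and $R(\Phi_{N,\chi})=\delta(\chi,\chi_0)\mu(N)^2$. This proves Theorem \ref{thm:main}.

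\begin{proof}[Proof of Corollary \ref{cor}]
Let $p^c\,\|\,q$. If $c\geqslant1$, then $G_p(y)$ vanishes unless $v(y)=n-c$, and then $|G_p(y)|=p^{-c/2}$. If $c=0$, then $G_p(y)$ is $1-1/p$, $-1/p$ or $0$ according as $v(y)\geqslant n$, $v(y)=n-1$ or $v(y)<n-1$.

(i) Here $c\leqslant n/2$. By \eqref{eq:w}, $w_p(t,r)\neq0$ implies $v(t)\geqslant n/2$; note that for $n=1$ the weight is the indicator of $p\mid t$. Thus $N\mid t^2$, and the hypothesis on $N$ leaves only $t=0$. If $ad=N$, then $v_p(a)\neq v_p(d)$ for some $p$, and there $\chi_1\chi_2$ has conductor exponent greater than $n/2$. So the sum of Gauss sums is empty.

For even $k$ the formula follows from $U_{k-2}(0)=-i^k$. For odd $k$ both sides vanish, because $w_\chi(-t,r)=\chi(-1)w_\chi(t,r)$. If $p\mid q$, then $G_p(0)=0$, and $x^2+N/p^2$ can have a unit root only for $n=2$. Hence
\begin{equation}\label{eq:t0}
p\mid q,\quad w_p(0,r)\neq0\quad\Longrightarrow\quad n=2,\quad c=1,\quad p\mid r,
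\end{equation}
which gives the last assertion.

(ii) In all cases $|w_p(t,r)|\leqslant3\nu_p(r)p^{c/2-n}(t,p^n)$, and $\prod_p\nu_p(r)\leqslant r$ for $r\geqslant1$. Also $|U_{k-2}(t/2\sqrt N)|\leqslant2\sqrt{N/(4N-t^2)}$ and $h'(D)\ll|D|^{1/2+\ve}$. So each $t\neq0$ contributes $O(q^{1/2}(t,N)N^{\ve-1/2})$, and these terms add up to $O(q^{1/2}N^\ve)$.

For $t=0$ and $p\mid q$, \eqref{eq:t0} gives $|w_p(0,r)|p^{-v(r)}\leqslant2p^{-3/2}$. This term is therefore $O(N^{1/2+\ve}q^{-3/2})$.

In \eqref{eq:const} the mean of $\nu_p(\gcd(b,a-d))$ over $b$ is at most $2$, so the integral is $O(q^{1/2}(a+d)N^{\ve-1})$. As $\min(a,d)(a+d)\leqslant2N$, the Gauss sums contribute $O(q^{1/2}N^\ve)$.

Lastly, for square $N$ the weight $w_p(2\sqrt N,0)$ is zero if $n\geqslant4$. If $n=2$ it equals $(p+1)G_p(\sqrt N)+\delta_p/p$, whose modulus is $1$, $(p+1)/\sqrt p$, $0$ for $c=0,1,2$.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

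The case $n=0$ is clear, so let $n\geqslant1$. Write
\begin{equation}\label{eq:split}
\phi_n=\phi_n^0+\phi_n^1+\frac{\delta(n,1)}p1_{\cM_1}+\frac{\delta(n,2)}p1_{pK},
\end{equation}
where $\phi_n^0$ and $\phi_n^1$ are the terms involving $\psi$ on $\cP_n$ and on $\cM_n\smallsetminus\cP_n$ respectively. In particular $\phi^1_1=0$.

Let $j\in\{0,1\}$ be such that $m=n-j\geqslant1$. We apply \eqref{eq:GJ} to the indicator $F$ of
\[
\begin{pmatrix}p^j\Z_p&\Z_p\\p^m\Z_p&1+p^m\Z_p\end{pmatrix}.
\]
By \eqref{eq:V}, the integral on the right of \eqref{eq:GJ} has trace
\begin{equation}\label{eq:right}
\mathrm{vol}(K_1(p^m))\frac{Q_j(Y)}{P(Y)},\qquad Q_j(Y)=P(Y)\tr\big((VY)^j(1-VY)^{-1}\,\big|\,\pi^{K_1(p^m)}\big).
\end{equation}
The Fourier transform $\widehat F(x)$ is $p^{-2m-j}\psi(x_{22})$ on
\[
\begin{pmatrix}p^{-j}\Z_p&p^{-m}\Z_p\\\Z_p&p^{-m}\Z_p\end{pmatrix}
\]
and vanishes elsewhere. On this set $v(\det x)\geqslant-n$. So the left side of \eqref{eq:GJ} is
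\begin{equation}\label{eq:left}
p^{3n/2-2m-j}\pi(\theta)Y^n+O(Y^{n-1})\qquad(Y\to\infty),
\end{equation}
where $\theta(g)=\psi(a/\det g)$ on the set of $g=\mat abcd$ with
\[
v(\det g)=n,\qquad a,b\in p^j\Z_p,\qquad c\in p^n\Z_p,\qquad d\in p^m\Z_p,
\]
and $\theta=0$ elsewhere.

For $j=0$ this set is $\mat100{p^n}K$, and on it $\theta(g)=\psi(\tr g/\det g)$. Its $p^m+p^{m-1}$ conjugates under $K$ partition $\cP_n$. For $j=1$ the set consists of those $g\in\cM_n\smallsetminus\cP_n$ for which $\cL(g)$ contains the first coordinate axis, and on that axis $x_\ell=a/p$. The group $K$ permutes the $p^m+p^{m-1}$ lines transitively. In both cases, therefore, the average of the $K$-conjugates of $\theta$ is
\[
\frac{\phi_n^j}{p^m(1-p^{-2})}=p^m\,\mathrm{vol}(K_1(p^m))\,\phi_n^j .
\]
We take traces and compare \eqref{eq:gamma}, \eqref{eq:right} and \eqref{eq:left}, obtaining
\begin{equation}\label{eq:limit}
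\tr\pi(\phi_n^j)=\epsilon(\pi)p^{(n_\pi-n)/2}\lim_{Y\to\infty}Y^{n_\pi-n}Q_j(Y).
\end{equation}

(i) If $n_\pi>n$, every term of \eqref{eq:split} has trace zero. Otherwise put $h=n-n_\pi$. By \eqref{eq:newform},
\[
Q_0=(h+1)P-YP',\qquad Q_1=-YP'\ \text{ if }h\geqslant1,\qquad Q_1=0\ \text{ if }h=0.
\]
The limit in \eqref{eq:limit} is the coefficient of $Y^h$. Thus
\begin{equation}\label{eq:traces}
\tr\pi(\phi_n^0)=\epsilon(\pi)p^{-h/2}b_h,\qquad\tr\pi(\phi_n^1)=-h\,\epsilon(\pi)p^{-h/2}b_h,
\end{equation}
the second formula being valid for $n\geqslant2$.

For $h=0$ the total is $\epsilon(\pi)$, as required. Let $h\geqslant1$. If $n=1$, then $\pi$ is unramified, and $p^{-1/2}b_1$ is cancelled by $p^{-1}\tr\pi(1_{\cM_1})=-p^{-1/2}b_1$. If $n\geqslant2$, the two traces add up to $(1-h)\epsilon(\pi)p^{-h/2}b_h$. This is zero unless $\pi$ is unramified and $n=2$. In that case it is $-\omega(p)/p$, which is cancelled by $p^{-1}\tr\pi(1_{pK})$.

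(ii) If $\eta$ is ramified, then $\pi$ has no $K_1(p^m)$-fixed vector and all the traces vanish. Otherwise put $\alpha=p^{1/2}\eta(p)$ and $\beta=p^{-1/2}\eta(p)$. Then $P=(1-\alpha Y)(1-\beta Y)$ and $V=\alpha$, so $Q_j=(\alpha Y)^j(1-\beta Y)$. By \eqref{eq:limit},
\begin{equation}\label{eq:onedim}
\tr\pi(\phi_n^0)=-\delta(n,1)\eta(p)/p,\qquad\tr\pi(\phi_n^1)=-\delta(n,2)\eta(p)^2/p.
\end{equation}
It remains to insert $\tr\pi(1_{\cM_1})=(p+1)\eta(p)$ and $\tr\pi(1_{pK})=\eta(p)^2$ into \eqref{eq:split}.

(iii) Here $\tr g/\det g=1/a+1/d$. If $a$ or $d$ is a unit, the matrix lies in $\cP_n$ for all $b$, and the claim is immediate. Otherwise the units $b$ contribute $(1-1/p)^2\psi(1/a)\psi(1/d)$. The mean of $\sum_\ell\psi(px_\ell/ad)$ over $b\in p\Z_p$ is
\[
\delta(v(a),1)\psi(1/d)+\delta(v(d),1)\psi(1/a).
\]
This is clear unless $n=2$ and $a\equiv d\pmod{p^2}$, and in that case the mean number of lines is $(1-1/p)+(p+1)/p=2$. Adding the contributions, including $\delta(n,2)/p^2$ from the constant term, gives $\Psi_p(a)\Psi_p(d)$. \qed

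\section{Proofs of Theorems \ref{thm:asymp} and \ref{thm:sign}}

In this section implied constants may depend on $k$ and $\ve$, but not on the auxiliary weight $l$.

\subsection{A reciprocity formula}

For $\Phi$ as in Proposition \ref{prop:TF}, put $\Phi^\sharp(g)=\Phi(g)\prod_p\psi_p(\tr g_p/\det g_p)$. Then $\Phi^\sharp(t,r)=e(t/N)\Phi(t,r)$. Let $z=4\pi/\sqrt N$. The Jacobi--Anger expansion $e^{iz\cos\theta}=\sum_{m\in\Z}i^{|m|}J_{|m|}(z)e^{im\theta}$ in Bessel functions gives
\[
e^{iz\cos\theta}U_{k-2}(\cos\theta)=\sum_{l\geqslant2}\beta_lU_{l-2}(\cos\theta),\qquad\beta_l=i^{|l-k|}J_{|l-k|}(z)-i^{l+k-2}J_{l+k-2}(z).
\]
From the power series of $J_m$ we have, uniformly in $l$,
\begin{equation}\label{eq:beta}
\beta_l=\frac{(2\pi i/\sqrt N)^{|l-k|}}{|l-k|!}\big(1+O(1/N)\big).
\end{equation}
In particular,
\begin{equation}\label{eq:J}
\mathcal J_k(N):=-i^{-k}\beta_2=J_{k-2}(z)+J_k(z)=\frac{(2\pi/\sqrt N)^{k-2}}{(k-2)!}\big(1+O(1/N)\big).
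\end{equation}
Taking $\cos\theta=t/2\sqrt N$, we find $A_k(\Phi^\sharp)=\sum_l\beta_lA_l(\Phi)$. Proposition \ref{prop:TF} in weight $l$ turns this into
\begin{equation}\label{eq:rec}
A_k(\Phi^\sharp)=i^k\mathcal J_k(N)R(\Phi)+\sum_{l\geqslant2}\beta_l\big(T_l(\Phi)+C_l(\Phi)\big).
\end{equation}

To apply \eqref{eq:rec} to $\Phi_N$, define $\rho_n$ for $n\geqslant1$ by
\[
\phi_n(g)\psi(-\tr g/\det g)=(1-1/p)1_{\cP_n}(g)+\rho_n(g).
\]
Then $\rho_1(g)=\phi_1^0(-g)/(p-1)$. For $n\geqslant2$ the characteristic equation of $x_\ell$ shows that $(px_\ell-\tr g)/\det g\equiv-1/(px_\ell)$ modulo $\Z_p$. Hence $\rho_n=\rho_n'+\delta(n,2)\rho''$, where
\[
\rho_n'(g)=\Big(1-\frac1p\Big)\sum_{\ell\in\cL(g)}\psi\Big(-\frac1{px_\ell}\Big),\qquad\rho''(g)=\frac1p\psi\Big(-\frac{\tr g}{\det g}\Big),
\]
with supports in $\cM_n\smallsetminus\cP_n$ and $pK$ respectively.

From now on $M$ denotes a squarefree divisor of $N$. Let $\Theta_{N,M}$ be the product of $\rho_{v_p(N)}$ for $p\mid M$, of $(1-1/p)1_{\cP_{v_p(N)}}$ for the other $p\mid N$, and of $1_K$ for $p\nmid N$. Then $\Phi_N=\sum_M\Theta_{N,M}^\sharp$.

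\begin{lemma}\label{lem:rho}
{\rm(i)} Let $\pi$ be tempered. Then $\tr\pi(\rho_n)=0$ unless $n_\pi\leqslant2$ and $\omega$ is trivial on $1+p\Z_p$. With an absolute constant,
\[
\tr\pi(\rho_n)\ll p^{n/2-\frac32\max(1,n_\pi)}.
\]

{\rm(ii)} We have $R(\Theta_{N,M})\ll N^{1+\ve}M^{-3}$ and $\sum_MR(\Theta_{N,M})=c(N)N$.
\end{lemma}

\begin{proof}
(i) For $n=1$ use \eqref{eq:traces}. For $n\geqslant2$, counting row eigenvectors modulo $p$ in place of lines gives
\[
\rho_n'(pg')=\frac1p\sum_{x=1}^{p-1}\psi\Big(-\frac1{px}\Big)\#\{y\in\F_p^2\smallsetminus\{0\}:yg'=xy\}.
\]
The function $\#\{y\neq0:yg'=y\}$ on $\cM_{n-2}$ is a sum of $p^2-1$ conjugates of the indicator in \eqref{eq:V}, with $m=1$ and $i=n-2$. So for every irreducible $\pi$,
\begin{equation}\label{eq:rho'}
\tr\pi(\rho_n')=p^{n/2-2}\tr\big(V^{n-2}\,\big|\,\pi^{K_1(p)}\big)\sum_{x=1}^{p-1}\omega(px)\psi\Big(-\frac1{px}\Big).
\end{equation}
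For tempered $\pi$ this vanishes unless $n_\pi\leqslant1$. In that case the trace of $V^{n-2}$ has modulus at most $2$, and the Gauss sum has modulus at most $\sqrt p$.

The operator $\pi(\rho'')$ vanishes unless $\pi^{K(p)}\neq0$. Then $\pi$ is a supercuspidal of depth zero or a constituent of a tamely ramified principal series. Thus $n_\pi\leqslant2$, $\omega$ is trivial on $1+p\Z_p$, and $\dim\pi^{K(p)}\leqslant p+1$. Convolution with $h\mapsto e(-\tr(h^{-1})/p)$ on $\GL_2(\F_p)$ is given by a submatrix of the Fourier matrix of $M_2(\F_p)$, so its norm is at most $p^2$. Therefore
\[
|\tr\pi(\rho'')|\leqslant\frac{(p+1)p^2}{p\,|\GL_2(\F_p)|}=\frac1{(p-1)^2}.
\]

(ii) The functional $R$ is a product of local factors. The function $(1-1/p)1_{\cP_n}$ contributes $p^n(1-p^{-2})$. For $\rho_1$ and $\rho_n'$ only the trivial $\eta$ occurs, and by \eqref{eq:onedim} and \eqref{eq:rho'} they contribute $-1/(p(p-1))$ and $-p^{n-3}$.

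The contribution of $\rho''$ is $1/p$ times the mean of $e(-\tr h/p)$ over the $p(p^2-1)$ matrices $h\in\GL_2(\F_p)$ of determinant $\overline{N_p}$. Among these, $p^2-p+p\,\#\{x\in\F_p^\times:x+\overline{N_p}/x=t\}$ have trace $t$. So this contribution is $S(1,\overline{N_p};p)/(p(p^2-1))$. Both claims follow.
\end{proof}

\begin{prop}\label{prop:trunc}
Let $D(N)=\sum_{ad=N}\min(a,d)$, the sum being over positive $a,d$. For any $Z\geqslant1$,
\[
B_k(N)=\mathcal J_k(N)c(N)N+i^{-k}\sum_{M\leqslant Z}\sum_{l\geqslant2}\beta_lT_l(\Theta_{N,M})+O\Big(N^\ve\Big(\frac NZ+D(N)\Big)\Big).
\]
\end{prop}

\begin{proof}
Since $|\Psi_p|\leqslant1$, Proposition \ref{prop:TF} and \eqref{eq:TB} give
\[
i^kB_k(N)=\sum_MA_k(\Theta_{N,M}^\sharp)+O(D(N)).
\]
We have $|\rho_1|\leqslant1/p$. For $n\geqslant2$, the function $\rho_n$ vanishes on a matrix with invariants $t,r$ unless $p\mid r$. In that case $|\rho_n|\leqslant3\nu_p(r)$, and $\nu_p(r)\leqslant p^{v(r)-1}$ if $r\neq0$. So every $t$ with $t^2<4N$ contributes $O(N^{1/2+\ve}/M)$ to $A_k(\Theta_{N,M}^\sharp)$. The terms with $t^2=4N$ are $O(MN^\ve)$, and they occur only for square $N$, where $M\leqslant\sqrt N\leqslant D(N)$. Thus all $M>Z$ are absorbed in the error term.

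For $M\leqslant Z$ we use \eqref{eq:rec}. The mean of $\nu_p(\gcd(b,a-d))$ over $b$ is at most $2$, so $C_l(\Theta_{N,M})\ll N^\ve D(N)$. Now apply \eqref{eq:beta} and Lemma \ref{lem:rho}(ii).
\end{proof}

\subsection{The upper bounds in Theorem \ref{thm:asymp}}

By \eqref{eq:J},
\[
\mathcal J_k(N)c(N)N=\delta(k,2)c(N)N+O(\sqrt N),
\]
and clearly $D(N)\ll N^{1/2+\ve}$.

The trace of $1_{\cP_n}$ on a tempered representation is $O((n+1)p^{n/2})$, and it vanishes unless the representation is unramified. By Lemma \ref{lem:rho}(i), a newform $f\in H_l^\star(q,\chi)$ can therefore contribute to $T_l(\Theta_{N,M})$ only if $q\mid M^2$ and the conductor of $\chi$ divides $M$. With $q^*=\mathrm{lcm}(q,M)$, it satisfies
\begin{equation}\label{eq:each}
\tr\pi_f(\Theta_{N,M})\ll N^{1/2+\ve}(q^*)^{-3/2}.
\end{equation}
There are $O(M^{1+\ve})$ such pairs $(q,\chi)$, and $|H_l^\star(q,\chi)|\ll lq^{1+\ve}$. Hence
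\begin{equation}\label{eq:Tl}
T_l(\Theta_{N,M})\ll lN^{1/2+\ve}M^{1/2}.
\end{equation}
Proposition \ref{prop:trunc} with $Z=N^{1/3}$ now gives $E_k(N)\ll N^{2/3+\ve}$. This also proves Theorem \ref{thm:sign}(i).

For the average over $N\leqslant X$ we take $Z=\sqrt X$, so that the error terms add up to $O(X^{3/2+\ve})$. Let $S$ be the squarefull part of $N$, let $Q=\mathrm{lcm}(S,M)$, and write $N=QL$. Then $L$ is squarefree and prime to $Q$, and
\[
T_l(\Theta_{N,M})=\frac{\varphi(L)}{\sqrt L}\sum_f\alpha_f\lambda_f(L),\qquad\alpha_f=\tr\pi_f(\Theta_{Q,M}).
\]
Fix $S$ and $M$, and put $W=X/Q$. For each pair $(q,\chi)$, \eqref{eq:each} gives $\sum_f|\alpha_f|^2\ll lQ^{1+\ve}(q^*)^{-2}$. By Cauchy's inequality and Lemma \ref{lem:sieve}, applied to each pair,
\[
\sum_{L\leqslant W}|T_l(\Theta_{QL,M})|\ll l^2X^\ve MW\Big(\frac{(M+W)Q}{M^2}\Big)^{1/2}\ll l^2X^\ve\Big(\frac{X^{3/2}}Q+X\sqrt{\frac MQ}\Big).
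\]
Write $M=M_1M_2$ with $M_2=(M,S)$. Then $Q=SM_1$, $M/Q=M_2/S$ and $M_1\leqslant\sqrt X/M_2$. For each $S$ there are $O(X^\ve)$ choices of $M_2$, and the sum of $S^{-1/2}$ over squarefull $S\leqslant X$ is $O(\log X)$. Summing over $M_1$, $M_2$ and $S$ gives $O(l^2X^{3/2+\ve})$. The sum over $l$ converges by \eqref{eq:beta}.

\subsection{Prime levels}

Let $N=p$, and let $I$ be the indicator of $\cM_1$ at $p$ and of $K$ at all other primes. Then $\Phi_p=(1-1/p)I^\sharp+I/p$. We have
\[
T_l(I)=\sqrt p\,t_l(p),\qquad R(I)=p+1,\qquad|C_l(I)|\leqslant p^{1-l/2},\qquad|C_k(\Phi_p)|\leqslant p^{1-k/2}.
\]
By \eqref{eq:beta}, $\sum_l|\beta_l|p^{1-l/2}\ll p^{1-k/2}$. So Proposition \ref{prop:TF} and \eqref{eq:rec} give
\[
B_k(p)=\Big(1-\frac1p\Big)\Big((p+1)\mathcal J_k(p)+i^{-k}\sqrt p\sum_{l\geqslant2}\beta_lt_l(p)\Big)+\frac{i^{-k}t_k(p)}{\sqrt p}+O(p^{1-k/2}).
\]
Here $t_l(p)\ll l$, and $t_l(p)=0$ unless $|l-k|\in\{j,j+2,j+4,\dots\}$. Formula \eqref{eq:prime} follows from \eqref{eq:beta} and \eqref{eq:J}.

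The first power of $p$ in \eqref{eq:prime} exceeds the second exactly when $k-j<3$. For $k\leqslant7$ we have $k-j=2k-12\leqslant2$, so $B_k(p)>0$ for large $p$. For $k\geqslant8$ we have $k-j\geqslant4$, and Lemma \ref{lem:osc} applies to $p^{(j-1)/2}B_k(p)$ with $m=0$. This proves Theorem \ref{thm:sign}(iii) and the first half of (ii).

\begin{remark}\label{rem}
In weight $2$, Proposition \ref{prop:TF} gives
\[
B_2(p)=\Big(1-\frac1p\Big)\Big(\frac12\sum_{t^2<4p}H(4p-t^2)\cos\frac{2\pi t}p+\cos\frac{2\pi}p\Big)+\frac1p.
\]
The vanishing of $T_2(I)$ and $T_4(I)$ means that $\sum_tH(4p-t^2)=2p$ and $\sum_tt^2H(4p-t^2)=2p^2-2$. Since $\cos x\geqslant1-x^2/2$, the large bracket is at least $p+1-2\pi^2$, which is positive for $p\geqslant19$. Direct evaluation gives $B_2(11)=1$, $B_2(13)=1.92\ldots$ and $B_2(17)=4.34\ldots$. For $p\leqslant7$ there are no newforms of weight $2$.
\end{remark}

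\subsection{Levels with one large prime factor}

Fix a squarefree $Q$, and let $N=Qp$ with $p\to\infty$. In Proposition \ref{prop:trunc} take $Z=p-1$, so that $M$ runs over the divisors of $Q$. Since $D(N)\ll_Q1$, we obtain from \eqref{eq:beta}, \eqref{eq:J} and \eqref{eq:Tl} that
\begin{equation}\label{eq:Qp}
\frac{E_k(Qp)}{\sqrt p}=m+\sum_f\alpha_f\lambda_f(p)+o(1),\qquad m=2\pi\delta(k,3)c(Q)\sqrt Q.
\end{equation}
Here $f$ runs over the newforms of weight $k$ and level dividing $Q$, and $\alpha_f=i^{-k}\sum_{M\mid Q}\tr\pi_f(\Theta_{Q,M})$.

In every weight $k\geqslant2$ there is a newform $g$ on $\Gamma_1(11)$, because $\dim S_k(\Gamma_1(11))=5k-10+\delta(k,2)$ exceeds twice the dimension in level one. Let $Q=11L$. Using $\rho_1(x)=\phi_1^0(-x)/(\ell-1)$ and \eqref{eq:traces} at each prime $\ell\mid Q$, we find
\begin{equation}\label{eq:alpha}
|\alpha_g|=\frac{\sqrt L}{10}\prod_{\ell\mid L}\Big(1-\frac1{\ell-1}\Big)|\lambda_g(\ell)|.
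\end{equation}

First take $L=1$. By Lemma \ref{lem:osc}, the bounded sequence $|E_k(11p)|/\sqrt p$ has positive lower mean. This gives the lower bound in Theorem \ref{thm:asymp}. For $k\geqslant4$ we have $m=0$, and the same lemma shows that $B_k(11p)<0$ infinitely often.

For $k=3$, let $g$ be the newform attached to the Hecke character $(x)\mapsto x^2$ of $\Q(\sqrt{-11})$. Then $\lambda_g(\ell)$ vanishes for half of the primes $\ell$, while $|\lambda_g(\ell)|^2$ has mean $1$. So $|\lambda_g(\ell)|>7/5$ for infinitely many primes $\ell\geqslant13$. If $L$ is a product of $s$ such primes, \eqref{eq:alpha} gives $|\alpha_g|\geqslant(5/4)^s\sqrt L/10$, whereas $m\leqslant2\pi\sqrt{11L}$. For large $s$ we have $|\alpha_g|>2m$. By \eqref{eq:Qp} and Lemma \ref{lem:osc}, $B_3(11Lp)<0$ for infinitely many $p$. This completes the proofs of Theorems \ref{thm:asymp} and \ref{thm:sign}. \qed

\begin{thebibliography}{LPW}

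\bibitem[Ar]{Ar} J. Arthur, \emph{The $L^2$-Lefschetz numbers of Hecke operators}, Invent. Math. \textbf{97} (1989), 257--290.

\bibitem[AL]{AL} A. O. L. Atkin and W.-C. W. Li, \emph{Twists of newforms and pseudo-eigenvalues of $W$-operators}, Invent. Math. \textbf{48} (1978), 221--243.

\bibitem[BK]{BK} A. Braverman and D. Kazhdan, \emph{$\gamma$-functions of representations and lifting}, Geom. Funct. Anal., Special Volume (2000), Part I, 237--278.

\bibitem[Ca]{Ca} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. \textbf{201} (1973), 301--314.

\bibitem[Du]{Du} W. Duke, \emph{The dimension of the space of cusp forms of weight one}, Int. Math. Res. Not. (1995), no. 2, 99--109.

\bibitem[GJ]{GJ} R. Godement and H. Jacquet, \emph{Zeta Functions of Simple Algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[He]{He} H. A. Helfgott, \emph{Root numbers and the parity problem}, arXiv:math/0305435.

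\bibitem[Hu]{Hu} P. Humphries, \emph{Test vectors for nonarchimedean Godement--Jacquet zeta integrals}, arXiv:1903.02031.

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem[IL]{IL} H. Iwaniec and X. Li, \emph{The orthogonality of Hecke eigenvalues}, Compos. Math. \textbf{143} (2007), 541--565.

\bibitem[ILS]{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

\bibitem[JL]{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic Forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Kn]{Kn} A. Knightly, \emph{Counting locally supercuspidal newforms}, arXiv:2310.17047.

\bibitem[KM]{KM} A. Knightly and K. Martin, \emph{Counting newforms with prescribed ramified supercuspidal components}, arXiv:2511.14587.

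\bibitem[LPW]{LPW} Z. Luo, Q. Pi and H. Wu, \emph{Bias of root numbers for Hilbert newforms of cubic level}, arXiv:2110.08310.

\bibitem[M1]{M1} K. Martin, \emph{Refined dimensions of cusp forms, and equidistribution and bias of signs}, J. Number Theory \textbf{188} (2018), 1--17.

\bibitem[M2]{M2} K. Martin, \emph{Root number bias for newforms}, Proc. Amer. Math. Soc. (2023); corrected version, arXiv:2207.08121.

\bibitem[PQ]{PQ} Q. Pi and Z. Qi, \emph{Bias of root numbers for modular newforms of cubic level}, arXiv:2008.08768.

\end{thebibliography}

\end{document}
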